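\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nt}{\par\medskip\noindent}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Totally positive matrices and additive $D$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the spectrum of $A+D$, where $A$ is totally
positive and $D$ is real and diagonal. The motivating question, described in
Section~3, is whether such a sum must be stable when $D$ is nonnegative. The
answer is yes for matrices of order at most four and no for every higher order.

In fact, the possible eigenvalues are found exactly. Section~4 gives a
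necessary condition for a complex diagonal shift to make a totally nonnegative
matrix singular. In Section~5, a Toeplitz Hessenberg matrix is used to show
that the condition is also sufficient. For each fixed $D$, the nonreal
eigenvalues of the matrices $A+D$ turn out to be the points at which an
explicit Poisson integral exceeds $1$ (Theorem~1). If $D$ runs over all
nonnegative diagonal matrices of order $n\geq 3$, the eigenvalues fill the
sector
$$ |\arg\lambda|<\pi-\frac{\pi}{\lceil n/2\rceil},\qquad \lambda\neq 0 $$
(Theorem~2). Section~6 identifies the shifts that always leave the spectrum
real and those that always leave it stable. It also shows that, for arbitrary
real matrices, multiplicative $D$-stability implies additive $D$-stability in
orders $n\leq 3$ and in no others (Theorem~3). Some remaining questions are
listed in Section~7.

\section{Notation and basic notions}

Let $\set{n}:=\{1,\ldots,n\}$. A {\em run\/} of a set
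$\alpha\subseteq\set{n}$ is a maximal subset of $\alpha$ consisting of
consecutive integers. The principal submatrix of $A$ on the index set $\alpha$
is written $A(\alpha)$ and its determinant $A[\alpha]$, with
$A[\emptyset]:=1$. The spectrum of $A$ is $\sigma(A)$. For nonzero $a,b\in\C$,
the angle between them is $\angle(a,b):=|\arg(a/b)|\in[0,\pi]$. If a real
vector $u$ has no zero entries, $S(u)$ is the number of indices $j$ with
$u_ju_{j+1}<0$.

A real matrix is {\em totally positive\/} ({\em totally nonnegative\/}) when
its minors of all orders are positive (nonnegative). Both properties are
inherited by submatrices and survive multiplication of rows by positive
numbers. Two classical theorems will be needed. The first is the variation
diminishing property, which goes back to Schoenberg and to Gantmacher and
Krein.

\nt{\bf Theorem (variation diminishing; see \cite[Chapter 3]{P2}).}
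{\em Let $A$ be totally nonnegative and let $u$ be a real vector such that
neither $u$ nor $Au$ has a zero entry. Then $S(Au)\leq S(u)$. If equality
holds, the first entries of $u$ and $Au$ have the same sign.}

\nt{\bf Theorem (Whitney \cite{W}; see also \cite{An}).}
{\em Every totally nonnegative matrix is a limit of totally positive
matrices.}

\medskip
Throughout, {\em stable\/} means that every eigenvalue has positive real part.

\section{The additive stability problem}

A real square matrix $A$ is (multiplicatively) {\em $D$-stable\/} if $EA$ is
stable for every diagonal $E$ with positive diagonal entries. It is
{\em additively $D$-stable\/} if $A+D$ is stable for every nonnegative diagonal
$D$. The first notion comes from economics. The second comes from
reaction--diffusion systems $u_t=D\Delta u-Au$, whose Fourier modes are
governed by the matrices $A+\mu D$, $\mu\geq0$: it says that no choice of
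diffusion rates destabilizes the equilibrium.

Cross \cite{Cr} compared the two notions and described both for orders two and
three. In those orders, $D$-stability implies additive $D$-stability. The
relations between these and other kinds of stability are surveyed in
\cite{He,Lo,Ku}. No answer to either of the following questions seems to have
been published.

\nt{\bf Problem.} {\em Is every $D$-stable matrix additively $D$-stable? Is
this true at least for totally positive matrices?}

\medskip
The second question is a special case of the first, since $EA$ is totally
positive along with $A$ and so has positive eigenvalues \cite{GK}. It also
belongs to the search, begun by Taussky \cite{T}, for properties common to
positive definite matrices, nonsingular $M$-matrices, and totally positive
matrices. The first two classes are closed under the addition of $D\geq 0$,
hence are additively $D$-stable. The third class is not closed under that
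operation.

The usual sufficient condition for both kinds of $D$-stability is the existence
of a positive diagonal $E$ for which $EA+A^TE$ is positive definite. It is not
available here. Indeed, that condition passes to the principal square root and
forces all principal minors to be positive, whereas Xie \cite{X} has recently
found totally positive matrices of order four whose square roots have a
negative principal minor.

The closest earlier results on the location of the eigenvalues are of two
kinds. Gantmacher and Krein \cite{GK}, Friedland \cite{F}, and Pinkus
\cite{P1} proved interlacing theorems for a totally positive matrix with one
row and the corresponding column removed; this is the limiting case of a shift
in a single diagonal entry. For a general $D\geq0$, the principal minors of
$A+D$ are positive, so the following applies.

\nt{\bf Theorem (Kellogg \cite{Ke}).} {\em If all principal minors of a matrix
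of order $n\geq2$ are positive, its eigenvalues satisfy
$|\arg\lambda|<\pi-\pi/n$.}

\medskip
Theorem~2 below says that total positivity improves this bound by replacing $n$
with $\lceil n/2\rceil$, and by no more.

\section{An inequality for the arguments}

A number $\lambda$ lies in $\sigma(A+D)$ when $A+Z$ is singular for
$Z=D-\lambda I$. So, consider a general invertible complex diagonal matrix
\begin{equation}
 Z=\diag(z_1,\ldots,z_n),\qquad z_j=r_je^{i\theta_j},\quad r_j>0,\quad
 \theta_j\in\R, \label{Z}
\end{equation}
and let $V(\theta)$ be the total variation of the sequence
$(0,\theta_1,\ldots,\theta_n,0)$:
$$ V(\theta):=|\theta_1|+\sum_{j=1}^{n-1}|\theta_{j+1}-\theta_j|+|\theta_n|. $$
Deleting terms of $\theta$ cannot increase $V$.

The next proof counts the sign changes in the real part of a complex vector, as
Schoenberg \cite{S} did for geometric sequences, and then averages over all
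directions, as in Milnor's treatment of total curvature \cite{M}.

\nt{\bf Proposition 1.} {\em If $A$ is totally nonnegative and
$V(\theta)<2\pi$, then $A+Z$ is nonsingular.}

\nt{\em Proof.} Suppose $(A+Z)x=0$ with $x\neq0$. Passing to the principal
submatrices on the support of $x$, one may assume that $x$ has no zero entries.
Then neither has $y:=Ax=-Zx$.

For $\psi\in[0,\pi)$ put $u:=\Re(e^{i\psi}x)$ and $v:=\Re(e^{i\psi}y)$. Since
$A$ is real, $v=Au$. Apart from finitely many $\psi$, the vectors $u$ and $v$
have no zero entries. Let $\varepsilon_j$ equal $1$ if $u_jv_j<0$ and $0$
otherwise. Then
\begin{equation}
 S(u)-S(v)\geq\varepsilon_1+\varepsilon_n. \label{drop}
\end{equation}
Indeed, $S(u)$ is even exactly when $u_1u_n>0$, and likewise for $v$, so the
two sides of (\ref{drop}) have the same parity. By the variation diminishing
theorem, the left side is nonnegative, and it is positive if $\varepsilon_1=1$.
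These facts give (\ref{drop}).

For nonzero $a,b\in\C$, the set of those $\psi\in[0,\pi)$ for which
$\Re(e^{i\psi}a)$ and $\Re(e^{i\psi}b)$ have opposite signs has measure
$\angle(a,b)$. Integration of (\ref{drop}) over $\psi$ therefore yields
\begin{equation}
 \sum_{j=1}^{n-1}\bigl(\angle(x_j,x_{j+1})-\angle(y_j,y_{j+1})\bigr)
 \geq\angle(x_1,y_1)+\angle(x_n,y_n). \label{angles}
\end{equation}
As $y_j=-z_jx_j$, the triangle inequality on the circle shows that the $j$th
term on the left is at most $|\theta_{j+1}-\theta_j|$, and that
$\angle(x_j,y_j)\geq\pi-|\theta_j|$. So (\ref{angles}) implies
$V(\theta)\geq2\pi$, a contradiction. \qed

When all $z_j$ lie in the open upper half plane, the boundary case is excluded
as well.

\nt{\bf Proposition 2.} {\em If $A$ is totally nonnegative,
$\theta\in(0,\pi)^n$, and $V(\theta)\leq2\pi$, then $A+Z$ is nonsingular.}

\nt{\em Proof.} Let $J$ be a run of the set $\{j:\theta_j=\max_k\theta_k\}$,
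and let $\eta_j$ be $0$ for $j\in J$ and $1$ for $j\in\set{n}\setminus J$. For
real $s$ of small modulus, adding $s$ to all the $\theta_j$ changes $V$ by
$2s$, and subtracting $s$ again on $J$ changes it by $-2s$. Hence there is
$\delta>0$ such that $V(\theta+s\eta)=V(\theta)$ for $|s|<\delta$. For
$0<c\leq1$, define the entire function
$$ g_c(w):=\det\Bigl(A+\diag\bigl(r_j\,e^{c(i\theta_j+\eta_jw)}\bigr)_{j=1}^n
   \Bigr). $$
If $c<1$ and $|w|<\delta$, the arguments $c(\theta+\eta\Im w)$ have variation
$cV(\theta)<2\pi$, so $g_c(w)\neq0$ by Proposition~1. The function $g_1$ is a
polynomial in $e^w$ with leading coefficient
$$ \det\bigl(A(J)+Z(J)\bigr)\prod_{j\notin J}z_j . $$
This is nonzero by Proposition~1, because the restriction of $\theta$ to $J$
has variation $2\max_k\theta_k<2\pi$. So $g_1$ does not vanish identically.
Since $g_c\to g_1$ locally uniformly as $c\to1$, Hurwitz's theorem on limits of
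zero-free functions gives $\det(A+Z)=g_1(0)\neq0$. \qed

\section{Counterexamples}

Proposition~2 has an exact converse. The matrices needed for it are obtained by
scaling the rows of the Toeplitz Hessenberg matrix $H_m$ of order $m$ with
entries
$$ h(i,j):=\begin{cases}1&\text{if } j\geq i-1,\\ 0&\text{otherwise.}
   \end{cases} $$

\subsection{The minors of $H_m$}

The upper triangular matrix of ones of order $m+1$ is a product of nonnegative
bidiagonal matrices, hence is totally nonnegative. Deleting its first column
and last row leaves $H_m$. So $H_m$ is totally nonnegative.

A principal submatrix of a Hessenberg matrix is block triangular, with one
diagonal block for each run of the index set. Its determinant is thus a product
over the runs; this factorization was used by Holtz \cite[Section~1.3]{Ho} in
the construction of unstable Toeplitz Hessenberg matrices. In $H_m$, a run of
length one contributes $1$. A longer run contributes $0$, since the first two
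rows of its block coincide. Hence $H_m[\alpha]$ is $1$ if $\alpha$ contains no
two consecutive integers and $0$ otherwise. It follows that the polynomials
$$ f_j:=\det\bigl(I+\diag(x_1,\ldots,x_j)H_j\bigr)
      =\sum_{\alpha\subseteq\set{j}}H_j[\alpha]\prod_{k\in\alpha}x_k $$
satisfy
\begin{equation}
 f_j=f_{j-1}+x_jf_{j-2}\quad(j\geq1),\qquad f_0=f_{-1}=1. \label{rec}
\end{equation}

\subsection{$A+Z$ can be singular whenever $V(\theta)>2\pi$}

Let $Z$ be as in (\ref{Z}), with $\theta\in(0,\pi)^n$ and $V(\theta)>2\pi$.
From the sequence $(0,\theta_1,\ldots,\theta_n,0)$ delete, one at a time, any
inner term that lies weakly between its two neighbors. This does not change the
total variation. What remains of $\theta$ is a subsequence
$\varphi_j=\theta_{k_j}$ of odd length $q$ with
$$ \varphi_1>\varphi_2<\varphi_3>\cdots<\varphi_q. $$
The alternating sums
$s_j:=\varphi_1-\varphi_2+\cdots+(-1)^{j-1}\varphi_j$ are all positive, and
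$2s_q=V(\theta)>2\pi$. Let $m$ be the first index with $s_m>\pi$. Then $m$ is
odd and $m\geq3$. For a small $\epsilon>0$, put
$$ \beta_0:=0,\qquad \beta_j:=s_j-j\epsilon\quad(1\leq j\leq m-2),\qquad
   \beta_{m-1}:=\pi-\varphi_m, $$
and $\gamma_j:=\beta_{j-1}+(-1)^{j-1}\varphi_j$ for $1\leq j\leq m$. Thus
$\gamma_j=s_j-(j-1)\epsilon$ for $j<m$. Since $s_1<\pi$, $0<s_j\leq\pi$ for
$j<m$, and $0<\pi-\varphi_m<s_{m-1}$, one can fix $\epsilon$ so small that
\begin{equation}
 0<\beta_j<\gamma_j<\pi\quad(1\leq j\leq m-1),\qquad\text{while}\qquad
 \gamma_m=\pi. \label{betas}
\end{equation}

Now set $x_j:=\rho_je^{i\varphi_j}$, and choose the numbers $\rho_j>0$
successively so that the ratios $R_j:=f_j/f_{j-1}$ are nonzero and satisfy
\begin{equation}
 \arg R_j=(-1)^{j-1}\beta_j\qquad(0\leq j\leq m-1). \label{args}
\end{equation}
This holds for $R_0=1$. If it holds for $j-1$, then (\ref{rec}) gives
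$R_j=1+x_j/R_{j-1}$, and the second summand has argument $(-1)^{j-1}\gamma_j$.
For $j<m$, as $\rho_j$ goes from $0$ to $\infty$, the argument of $R_j$ takes
every value strictly between $0$ and $(-1)^{j-1}\gamma_j$. By (\ref{betas}),
one of these values is the required one. For $j=m$, the second summand is
negative, and the choice $\rho_m:=|R_{m-1}|$ gives $f_m=0$.

Let $\alpha:=\{k_1,\ldots,k_m\}$, and let $A_0$ be the matrix of order $n$ with
$$ A_0(\alpha)=\diag(\rho_1r_{k_1},\ldots,\rho_mr_{k_m})\,H_m $$
and with all other entries zero. It is totally nonnegative. Since
$\rho_jr_{k_j}/z_{k_j}=\overline{x_j}$,
$$ \det(A_0+Z)=\det Z\cdot\det(I+Z^{-1}A_0)=\det Z\cdot\overline{f_m}=0. $$

It remains to replace $A_0$ by a totally positive matrix without changing $Z$.
For a real matrix $B$ of order $n$ and $a,b\in\R$, let $B_{a,b}$ be $B$ with
its rows $k_{m-1}$ and $k_m$ multiplied by $a$ and $b$, and let $F(B,a,b)$ be
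the complex conjugate of $\det(I+Z^{-1}B_{a,b})$. By (\ref{rec}) and $f_m=0$,
$$ F(A_0,a,b)=f_{m-2}+a\,x_{m-1}f_{m-3}+b\,x_mf_{m-2}
            =f_{m-2}\bigl(1+a(R_{m-1}-1)-bR_{m-1}\bigr). $$
Here $f_{m-2}\neq0$, and $R_{m-1}$ is not real by (\ref{args}). So the partial
derivatives with respect to $a$ and $b$ are linearly independent over $\R$. By
the implicit function theorem, for every $B$ close to $A_0$ there are $a,b$
close to $1$ with $F(B,a,b)=0$. By Whitney's theorem, $B$ may be taken totally
positive, and then so is $B_{a,b}$. This proves the following.

\nt{\bf Proposition 3.} {\em If $\theta\in(0,\pi)^n$ and $V(\theta)>2\pi$, then
$A+Z$ is singular for some totally positive $A$.} \qed

\subsection{The eigenvalues of $A+D$}

For a real matrix $D=\diag(d_1,\ldots,d_n)$ and $t\in\R$, let $N_D(t)$ be the
number of runs of the set $\{j:d_j<t\}$. The Poisson integral of this step
function is
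\begin{equation}
 h_D(\lambda):=\frac1\pi\int_{-\infty}^{\infty}N_D(t)\,
 \frac{|\Im\lambda|}{|t-\lambda|^2}\,dt,\qquad\lambda\in\C\setminus\R.
 \label{h}
\end{equation}

\nt{\bf Theorem 1.} {\em Let $D$ be a real diagonal matrix and let $\lambda$ be
nonreal. The following are equivalent:

{\rm(i)} $\lambda\in\sigma(A+D)$ for some totally positive $A$;

{\rm(ii)} $\lambda\in\sigma(A+D)$ for some totally nonnegative $A$;

{\rm(iii)} $h_D(\lambda)>1$.}

\nt{\em Proof.} All three conditions are invariant under conjugation of
$\lambda$, so let $\Im\lambda<0$. The diagonal entries of $Z:=D-\lambda I$ then
have the arguments
$$ \theta_j=\arg(d_j-\lambda)=\int_{-\infty}^{\infty}\chi_j(t)\,
   \frac{|\Im\lambda|}{|t-\lambda|^2}\,dt\;\in(0,\pi), $$
where $\chi_j$ is the indicator function of $(d_j,\infty)$. Put
$\chi_0:=\chi_{n+1}:=0$. None of the differences $\chi_{j+1}-\chi_j$ changes
sign, and $\sum_{j=0}^n|\chi_{j+1}-\chi_j|=2N_D$. Hence
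$V(\theta)=2\pi h_D(\lambda)$. So Proposition~2 shows that (ii) implies (iii),
and Proposition~3 that (iii) implies (i). Trivially, (i) implies (ii). \qed

Now let $D\geq0$ and $p:=\lceil n/2\rceil$. Then $N_D(t)=0$ for $t\leq0$, and
$N_D\leq p$ everywhere, as no subset of $\set{n}$ has more than $p$ runs. The
Poisson integral of the indicator function of $(0,\infty)$ is
$1-|\arg\lambda|/\pi$. Therefore
\begin{equation}
 h_D(\lambda)\leq p\Bigl(1-\frac{|\arg\lambda|}{\pi}\Bigr). \label{bound}
\end{equation}
For $D=\diag(0,b,0,b,\ldots)$ one has $N_D=p$ on $(0,b]$, so $h_D(\lambda)$
tends to the right side of (\ref{bound}) as $b\to\infty$. Consequently, a
nonreal $\lambda$ satisfies $h_D(\lambda)>1$ for some $D\geq0$ if and only if
$|\arg\lambda|<\pi-\pi/p$. For $n\leq2$ there is no such $\lambda$.

As for real eigenvalues, if $A$ is totally nonnegative and nonsingular,
$D\geq0$, and $s\geq0$, then
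\begin{equation}
 \det(A+D+sI)=\sum_{\alpha\subseteq\set{n}}A[\alpha]
 \prod_{j\notin\alpha}(d_j+s)\geq\det A>0. \label{real}
\end{equation}
So the real eigenvalues of $A+D$ are positive. Every positive number occurs,
already for $D=0$, because $A$ can be rescaled. Together with Theorem~1, this
answers the second question of Section~3.

\nt{\bf Theorem 2.} {\em Let $n\geq3$. As $A$ runs over the totally positive
matrices of order $n$ and $D$ over the nonnegative diagonal matrices, the
eigenvalues of $A+D$ fill exactly the sector
$$ \Bigl\{\lambda\neq0:\ |\arg\lambda|<\pi-\frac{\pi}{\lceil n/2\rceil}
   \Bigr\}. $$
The same holds for nonsingular totally nonnegative $A$. All nonsingular totally
nonnegative matrices of order at most four are additively $D$-stable, while in
each order $n\geq5$ some totally positive matrices are not.} \qed

In particular, every point of $\C\setminus(-\infty,0]$ is an eigenvalue of the
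sum of a totally positive matrix and a nonnegative diagonal matrix.

\subsection{Numerics}

For a concrete example of the smallest possible order, take
$$ A=\diag(1,11,1,11,1)\,H_5=\begin{pmatrix}
 1&1&1&1&1\\ 11&11&11&11&11\\ 0&1&1&1&1\\ 0&0&11&11&11\\ 0&0&0&1&1
 \end{pmatrix},\qquad D=\diag(0,1,0,1,0). $$
The minors found in Subsection~5.1 give
$$ \det(sI+A+D)=(s+1)^5+22s^2(s+1)^2+121s^3
   =s^5+27s^4+175s^3+32s^2+5s+1. $$
By the Routh--Hurwitz criterion and continuity, a polynomial $\sum c_js^j$ with
positive coefficients and without zeros in the open right half plane satisfies
\begin{equation}
 c_1c_2\geq c_0c_3. \label{RH}
\end{equation}
Here $5\cdot32<175$. So $A+D$ has an eigenvalue with negative real part, and so
does $B+D$ for every totally positive $B$ close enough to $A$.

\section{More on diagonal shifts}

\subsection{Shifts that preserve reality or stability}

Theorem~1 depends on the order in which the numbers $d_j$ are arranged, and
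this makes it possible to say which individual shifts are harmless.

\nt{\bf Proposition 4.} {\em Let $D=\diag(d_1,\ldots,d_n)$ be real.

{\rm(a)} The spectrum of $A+D$ is real for every totally positive $A$ if and
only if there are no indices $j<k<l$ with $d_k>\max\{d_j,d_l\}$.

{\rm(b)} If $D\geq0$, then $A+D$ is stable for every totally positive $A$ if
and only if $h_D(i\omega)\leq1$ for all $\omega>0$. This is the case whenever
$N_D\leq2$.}

\nt{\em Proof.} The condition in (a) means that $N_D\leq1$. If it holds, then
$h_D\leq1$. If it fails, then $N_D\geq2$ on an open interval, and $h_D>1$ at
the nonreal points near the middle of that interval. Theorem~1 now gives (a).

In (b), the real eigenvalues are positive by (\ref{real}). If
$\Re\lambda\leq0$ and $t\geq0$, then $|t-\lambda|\geq|t-i\Im\lambda|$, so
$h_D(\lambda)\leq h_D(i|\Im\lambda|)$ for nonreal $\lambda$. The criterion
follows from Theorem~1. If $N_D\leq2$, then (\ref{bound}) holds with $2$ in
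place of $p$, whence $h_D(i\omega)\leq1$. \qed

On the other hand, fix any $\kappa>1$ and let
$D=\diag(1,\kappa,1,\kappa,\ldots)$. Then $N_D=\lceil n/2\rceil$ on
$(1,\kappa]$, so $h_D(-1+i)>1$ for large $n$. Thus two diffusion rates, however
close to each other, suffice to destabilize some totally positive system.

\subsection{$D$-stable matrices of order four}

Theorem~2 answers the first question of Section~3 negatively for $n\geq5$. For
$n\leq3$ the answer is positive \cite{Cr}. The remaining order is settled by
the matrix
$$ G:=\begin{pmatrix}
 101&10&100&100\\ 0&1&10&0\\ 100&0&101&100\\ 1&0&1&1\end{pmatrix}. $$
The Schur complement of its last diagonal entry is unit upper triangular, so
$G[\alpha]=1$ whenever $4\in\alpha$. The other principal minors are
$$ G[2]=1,\qquad G[1]=G[3]=G[12]=G[23]=101,\qquad G[13]=201,\qquad
   G[123]=10201. $$
Let $E=\diag(t_1,\ldots,t_4)$ with all $t_j>0$, and let
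$e_k:=\sum_{\#\alpha=k}G[\alpha]\prod_{j\in\alpha}t_j$ be the sum of the
principal minors of $EG$ of order $k$. Then
\begin{equation}
 e_1e_2>2e_3\qquad\text{and}\qquad e_2e_3>2e_1e_4, \label{two}
\end{equation}
as one sees by comparing coefficients. In the first inequality, $t_1t_2t_3$ has
coefficient $2\cdot101^2+201=20603$ on the left and $20402$ on the right. Each
of the other three monomials on the right has coefficient $2$ there and at
least $3$ on the left. In the second inequality, the monomials on the right are
$t_j\cdot t_1t_2t_3t_4$, with coefficients $2G[j]$. On the left, their
coefficients are at least $G[j4]\,G[123]=10201$ for $j\leq3$, and $3$ for
$j=4$.

Multiply the first inequality in (\ref{two}) by $e_3/2$, the second by $e_1/2$,
and add. The result, $e_1e_2e_3>e_3^2+e_1^2e_4$, is the Routh--Hurwitz
condition for a quartic with positive coefficients. So $G$ is $D$-stable, and
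hence so is $G':=\diag(1,1,1,1000)\,G$. However,
$$ \det\bigl(sI+G'+\diag(0,0,0,10)\bigr)
   =s^4+1213s^3+5433s^2+17231s+103010, $$
and $17231\cdot5433<10^8<103010\cdot1213$ violates (\ref{RH}). So $G'$ is not
additively $D$-stable. This establishes the last result.

\nt{\bf Theorem 3.} {\em All real $D$-stable matrices of order $n$ are
additively $D$-stable if and only if $n\leq3$.} \qed

\section{Open problems}

\begin{description}
\item{1.} Theorem~1 concerns one eigenvalue at a time. For a given $D\geq0$,
how many eigenvalues of $A+D$ can be nonreal, and how many can lie in the left
half plane?

\item{2.} Suppose only that $EA$ has positive spectrum for every positive
diagonal $E$. Must the eigenvalues of $A+D$, $D\geq0$, still lie in the sector
of Theorem~2?

\item{3.} The rows of the Toeplitz matrices in Section~5 had to be scaled.
Which part of the sector is reached when the totally positive matrix $A$ is
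itself Toeplitz?
\end{description}

\end{document}
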